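# Energy barriers as a reason for hardness in the quantum annealing of 3-regular 3-XORSAT

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study quantum annealing on random 3-regular 3-XORSAT. Its exponential running time has so far been inferred from simulations and from the cavity method, and has been attributed to entropic barriers. We prove that, with high probability, the minimum gap is exponentially small, whether or not the solution is unique. We also prove that every monotone schedule that keeps the residual energy density small needs an exponential time. The cause is an extensive energy barrier, which surrounds the solutions for all transverse fields up to the self-dual value. The proof is non-perturbative and reduces to the positivity of six explicit $4\times4$ matrices.

## I. Introduction

Random constraint satisfaction problems are the usual testing ground for general-purpose optimization algorithms. Quantum annealing [1,2] is one such algorithm: it prepares the ground state of a transverse field and slowly replaces the field by the cost function. Its running time on a random problem is hard to determine, because exact simulations reach only a few tens of variables.

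A standard benchmark is 3-XORSAT on random 3-regular graphs. Jörg, Krzakala, Semerjian and Zamponi [3] predicted a first-order transition with an exponentially small gap, using the cavity method and numerics. Farhi *et al.* [4] added Monte Carlo evidence and found a duality of the model. Bellitti, Ricci-Tersenghi and Scardicchio [5] integrated the Schrödinger equation on small instances and fitted an annealing time $e^{(0.25\pm0.07)N}$. They attributed it to entropic barriers rather than to tunnelling, and argued that the gap is not enough to understand instances with several solutions. None of these works contains a proof of exponential scaling. A first-order transition would not by itself imply it [6].

Rigorous results exist for weak fields. Parity-check Hamiltonians with suitable expansion properties are stable under small perturbations [7], have localized eigenstates [8], and relax slowly [9,10]. These results do not reach the annealing bottleneck. In the present model the bottleneck is expected where the field is as strong as the interactions, and the connectivity provides no large parameter.

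Here we prove that an extensive energy barrier survives up to that point. From it we deduce the exponentially small gap and a bound on the real-time dynamics. The argument is of Peierls type. Quantum Peierls conditions were studied by Yin and Lucas [11], and an energy-lowering channel that removes large clusters was used for weakly perturbed codes in Ref. [12]. We also borrow the ghost field of percolation theory [13]. Our contribution is a channel efficient enough to work at the self-dual field, together with a way of bounding its energy balance one interaction at a time.

## II. Model definition and its known properties

An instance has $N$ spins and $N$ parity checks. Every check contains three spins and every spin lies in three checks. The bipartite graph of spins and checks is chosen uniformly, and $A$ is its incidence matrix over $\mathbb F_2$. Any satisfiable instance is equivalent, by spin flips, to the planted one in which the all-up configuration is a solution.

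We identify a configuration with its set $S$ of flipped spins, so the solutions are the elements of $\ker A$. Define

$$
B_a=\prod_{i\in a}\sigma^z_i,\qquad B=\sum_aB_a,\qquad X=\sum_i\sigma^x_i,\qquad H_P=\frac{N-B}{2}.
$$

The annealing Hamiltonian is

$$
H(s)=sH_P-(1-s)X,\qquad 0\le s\le1, \tag{1}
$$

and the initial state is $|+\rangle^{\otimes N}$. This is the protocol of Ref. [5], conjugated by $\prod_i\sigma_i^z$.

For each solution $w$, the map $S\mapsto S+w$ commutes with $H(s)$ and fixes the initial state. The evolution therefore stays in the *symmetric sector*, which consists of the states fixed by all these maps. In this sector the ground state is unique. For $s<1$ this follows from the Perron–Frobenius theorem, and for $s=1$ the ground state is the uniform superposition of the solutions. We write $E_0(s)$ for its energy, which is also the lowest energy in the full space, and $\Delta(s)$ for the gap within the sector.

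For $s\ge2/3$ we have

$$
H(s)=\frac s2\,(N+K_\lambda),\qquad K_\lambda=-B-\lambda X,\qquad \lambda=\frac{2(1-s)}{s}\in[0,1]. \tag{2}
$$

We denote the ground energy of $K_\lambda$ by $\mathcal E_\lambda$.

The range $s\le2/3$ is covered by the duality of Ref. [4], which extends to singular $A$ as follows. The states $\prod_{a\in Y}B_a|+\rangle^{\otimes N}$, with $Y$ a set of checks taken modulo $\ker A^T$, form an orthonormal basis of the sector. Send each of them to the normalized uniform superposition over $Y+\ker A^T$. This is a unitary map onto the symmetric sector of the instance $A^T$. It sends $B_a$ to $\sigma^x_a$ and $\sigma_i^x$ to $\prod_{a\ni i}\sigma^z_a$, so it exchanges $B$ and $X$.

Thus for $s\le2/3$ the operator $H(s)-sN/2$ becomes $(1-s)K_{\lambda'}$ for the instance $A^T$, with $\lambda'=s/[2(1-s)]\in[0,1]$. The self-dual point is $s=2/3$.

We need three properties of the graph, proved in Appendix A. For every integer $r\ge2$ there is a $\delta>0$ such that the following hold with high probability, meaning with probability tending to one as $N\to\infty$.

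- **(G1)** Every set of $n\le56\delta N$ vertices spans at most $(1+1/r)n$ edges.
- **(G2)** There are at most $\sqrt N$ cycles of length at most $2r$.
- **(G3)** $|\ker A|=|\ker A^T|\le N^3$.

These properties are invariant under duality. Everything below holds for every large enough graph that has them, with $r$ an absolute constant fixed in Sec. III B.

## III. The quantum annealing algorithm

A *schedule* is a continuous, piecewise smooth, nondecreasing function $s(t)$ with $s(0)=0$ and $s(T)=1$. It may depend on the instance. Let $p_{\rm sol}$ be the probability that the final measurement returns a solution.

There are constants $c,\varepsilon,C>0$ such that, with high probability, the following two statements hold.

**Theorem 1.** $\displaystyle\min_{0\le s\le1}\Delta(s)\le e^{-cN}$.

**Theorem 2.** *For a given schedule, let $p_{\rm hot}$ be the supremum over $t$ of the probability that a measurement of $H(s(t))$ at time $t$ gives more than $E_0(s(t))+\varepsilon N$. Then every schedule satisfies*

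$$
\sqrt{p_{\rm sol}}\le C\left[\sqrt{p_{\rm hot}}+(1+T)e^{-cN}\right]. \tag{3}
$$

Let $e_{\rm res}=\sup_t\langle H-E_0\rangle/N$ be the largest residual energy density of the run. Markov's inequality gives $p_{\rm hot}\le e_{\rm res}/\varepsilon$. Hence a run that succeeds with probability $p$ and has $e_{\rm res}\le\varepsilon p/(4C^2)$ needs

$$1+T\ge\frac{\sqrt p}{2C}\,e^{cN}.$$

This goes beyond the adiabatic regime, since the run may create a number of excitations proportional to $N$.

Sections III A and III B establish the barrier. Section III C shows that it confines low-energy states, and Secs. III D and III E prove the two theorems.

### A. An order parameter from percolation

The Hamming distance from the solution is a poor coordinate. The field flips a finite fraction of the spins, whereas (G1) controls only very small sets. We therefore count mainly the flipped spins that lie in large clusters.

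A *cluster* of $S$ is a connected component of $S$, where two spins are adjacent if they share a check. Fix $\rho\in(0,1)$ and mark each flipped spin as a *root*, independently with probability $\rho$. Let $G$ be the set of roots and $\mathcal C$ the union of the clusters that contain a root. The order parameter is

$$
Q(S)=\mathbb E_G|\mathcal C|=\sum_{\text{clusters }U}|U|\left[1-(1-\rho)^{|U|}\right].
$$

We have $n(1-\rho)^n\le1/\rho$ for all $n$, and one flip merges at most three clusters. Writing $S^i$ for $S$ with spin $i$ reversed, we get

$$
|Q(S^i)-Q(S)|\le4/\rho,\qquad \operatorname{Var}_G|\mathcal C|\le N/\rho. \tag{4}
$$

Our central estimate is the following.

**Proposition.** *Let $\mu=\sin(0.4)+1.425$ and $\nu=0.775$. There are constants $\kappa,\delta,C_1>0$, independent of $\rho$, with the following property. For fixed $\rho$, large $N$ and all $\lambda\in[0,1]$, every normalized state supported on $\{Q\le\delta N\}$ satisfies*

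$$
\langle K_\lambda-\mathcal E_\lambda\rangle\ge\frac\kappa2\langle Q\rangle+\lambda\rho\Big\langle\mu|S|+\nu H_P-\frac X2\Big\rangle-C_1\rho^2N. \tag{5}
$$

The first term produces the barrier. The second will distinguish the phase of the solutions from its dual.

### B. A quantum channel that erases clusters

No channel can bring the energy below $\mathcal E_\lambda$. To prove Eq. (5), it is therefore enough to find a channel that lowers the energy by the amount on its right-hand side.

#### 1. Description of the channel

The channel has three steps.

*Choosing the roots.* We perform the measurement with Kraus operators

$$\sum_{S\supseteq G}\left[\rho^{|G|}(1-\rho)^{|S|-|G|}\right]^{1/2}|S\rangle\langle S| .$$

Averaged over the outcome $G$, it preserves diagonal observables and multiplies $\langle X\rangle$ by $\sqrt{1-\rho}$. It therefore raises the energy by at most

$$
\lambda\rho\langle X\rangle/2+\rho^2N. \tag{6}
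$$

From now on $G$ is fixed, and we work in the span of the configurations $S\supseteq G$.

*Exploring the clusters.* Initially the roots count as queried. A queried spin is *open* if it is flipped and *closed* otherwise. While some unprocessed check contains an open spin, we take the first such check in a fixed order. We declare it processed and query its unqueried spins by measuring $\sigma^z$. These spins are the *children* of that check. At the end, the set of open spins is $\mathcal C$.

Each child $i$ lies in two further checks. Its *type* $v\in\{0,1,2\}$ is the number of these checks in which exactly one of the two spins other than $i$ is flipped. Types are functions of $S$, and we do not measure them.

*Resetting the queried spins.* We replace each queried spin by $\cos(\vartheta/2)|{\uparrow}\rangle+\sin(\vartheta/2)|{\downarrow}\rangle$, with the following angles:

- an open spin gets $\vartheta=\phi=0.4$;
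- a closed spin of type $v$ with an open sibling gets $\vartheta=\bar\theta_v$;
- any other closed spin of type $v$ gets $\vartheta=\theta_v$.

The angles are listed in Table I. Unqueried spins keep their values, so the reset is an isometry for each outcome of the exploration.

| $v$ | $\theta_v$ | $\cos\theta_v$ | $g_v$ | $\bar\theta_v$ | $\cos\bar\theta_v$ | $\bar g_v$ |
|---|---|---|---|---|---|---|
| 0 | 0.43 | 0.90896 | 0.22040 | 0.38 | 0.92866 | 0.22184 |
| 1 | 0.67 | 0.78382 | 0.57857 | 0.54 | 0.85770 | 0.48513 |
| 2 | 1.00 | 0.54030 | 1.65196 | 0.90 | 0.62160 | 1.41050 |

*Table I. The angles are exact and the other entries are rounded down. The gains $g_v,\bar g_v$ are defined in Eq. (8). Also $\cos\phi>0.92106$ and $\sin\phi>0.38941$.*

Let $R_\omega$ be the Kraus operators of the last two steps. The energy that these steps remove is the expectation of

$$D_\lambda=K_\lambda-\sum_\omega R_\omega^\dagger K_\lambda R_\omega=\lambda D_1+(1-\lambda)D_0 .$$

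We first treat $D_1$. Its nonzero matrix elements are the following.

- The diagonal element is a sum of two kinds of terms. Each queried spin contributes $\sin\vartheta$. Each check containing a queried spin contributes the value of $\langle B_a\rangle$ after the reset, minus $B_a(S)$.
- If $i$ is a child, the element between $S$ and $S^i$ is $-1$, because the exploration distinguishes the two configurations.
- If $k$ is unqueried, the element between $S$ and $S^k$ is $-[1-\prod_i\cos(\Delta\vartheta_i/2)]$. Here $\Delta\vartheta_i$ is the change in the angle of the closed spin $i$. The modulus of this element is at most $\sum_i(\Delta\vartheta_i)^2/8$.

We remove the off-diagonal elements with a standard weighted bound, a form of Barta's inequality [14]. Suppose that weights $\tau\ge0$ satisfy $\tau(S,S')\,\tau(S',S)\ge D_1(S,S')^2$ for $S\neq S'$. The arithmetic–geometric mean inequality shows that $D_1$ is bounded below by the diagonal operator

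$$
L(S,G)=D_1(S,S)-\sum_{S'\ne S}\tau(S,S'). \tag{7}
$$

For unqueried $k$, we take $\tau(S,S^k)$ to be a sum over closed spins $i$. The term is $(\Delta\vartheta_i)^2/16$ if the flip raises the type of $i$, and $(\Delta\vartheta_i)^2/4$ if it lowers it. These weights are admissible by the Cauchy–Schwarz inequality. The weights for children are chosen below.

#### 2. Energy balance of a single check

An *outer* check is an unprocessed check that contains a queried spin. A processed or outer check is *irregular* in any of three cases:

- it is processed and has fewer than two children;
- it is outer and contains more than one queried spin;
- it lies on a cycle of length four.

Let $I$ be the number of irregular checks. A processed check is *clean* if neither it nor any check sharing a spin with it is irregular. At most $7I$ processed checks fail to be clean.

A clean check has one open parent and two children. A closed child of a clean check lies in two outer checks, whose four other spins are distinct and unqueried.

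We assign to such a closed child its term $\sin\vartheta$, the terms of its two outer checks, and its share of the weights of the four unqueried spins. If its type is $v$, then $2v$ of those four flips lower the type and $4-2v$ raise it. When the sibling is closed, the total is

$$
\begin{aligned}
g_0&=\sin\theta_0-2(1-\cos\theta_0)-\tfrac14(\theta_1-\theta_0)^2,\\
g_1&=\sin\theta_1-\tfrac12(\theta_1-\theta_0)^2-\tfrac18(\theta_2-\theta_1)^2,\\
g_2&=\sin\theta_2+2(1-\cos\theta_2)-(\theta_2-\theta_1)^2 .
\end{aligned}\tag{8}
$$

When the sibling is open, the total is $\bar g_v$, given by the same formulas with $\bar\theta$.

The balance of a single check need not be positive, so we transfer energy along the exploration tree. Put

$$
z_a=\begin{cases}\alpha=1.25&\text{if }a\text{ is violated in }S,\\ \beta=0.475&\text{if }a\text{ is satisfied in }S.\end{cases}
$$

Each clean check $a$ pays $z_a$. For each open child, it receives the values of $z$ on the two further checks of that child. Including its term $\sin\phi$, an open child of type $v$ therefore contributes

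$$h_v=\sin\phi+(2-v)\alpha+v\beta .$$

Consider a clean check whose children have types $u,v$ and values $x\in\{00,10,01,11\}$, where 1 means open. Its parent is flipped, so the check is violated exactly when $x=00$ or $11$. We add the term of the check itself, the contributions of the children, and the payment. Before subtracting the weights for flipping the children, the balance is

$$
\begin{aligned}
d_{00}&=1+\cos\phi\cos\theta_u\cos\theta_v+g_u+g_v-\alpha,\\
d_{10}&=-1+\cos^2\!\phi\,\cos\bar\theta_v+h_u+\bar g_v-\beta,\\
d_{01}&=-1+\cos^2\!\phi\,\cos\bar\theta_u+\bar g_u+h_v-\beta,\\
d_{11}&=1+\cos^3\!\phi+h_u+h_v-\alpha .
\end{aligned}\tag{9}
$$

Let $M_{uv}$ be the $4\times4$ matrix with this diagonal, with entries $-1$ between values of $x$ that differ in one place, and with zeros elsewhere. Its quadratic form is

$$\sum_xd_xy_x^2-2(y_{00}+y_{11})(y_{10}+y_{01}).$$

By the Cauchy–Schwarz inequality, the form is positive definite if all $d_x>0$ and

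$$
\Big(\frac1{d_{00}}+\frac1{d_{11}}\Big)\Big(\frac1{d_{10}}+\frac1{d_{01}}\Big)<1. \tag{10}
$$

Table II verifies this in all six cases. It is obtained by substituting Table I into Eq. (9).

| $(u,v)$ | $d_{00}$ | $d_{11}$ | $d_{10}$ | $d_{01}$ | left side of Eq. (10) |
|---|---|---|---|---|---|
| (0,0) | 0.951 | 6.310 | 2.424 | 2.424 | 0.9984 |
| (0,1) | 1.205 | 5.535 | 2.627 | 1.649 | 0.9975 |
| (0,2) | 2.074 | 4.760 | 3.352 | 0.874 | 0.9986 |
| (1,1) | 1.473 | 4.760 | 1.852 | 1.852 | 0.9601 |
| (1,2) | 2.370 | 3.985 | 2.577 | 1.077 | 0.8859 |
| (2,2) | 3.322 | 3.210 | 1.802 | 1.802 | 0.6799 |

*Table II. The entries $d_x$ are rounded down. The last column is computed from them and rounded up.*

Choose $\kappa\in(0,0.1]$ below the lowest eigenvalue of all six matrices. Let $y$ be the lowest eigenvector of $M_{uv}$, which is strictly positive by the Perron–Frobenius theorem.

We can now choose the remaining weights. If a check has two children and lies on no 4-cycle, a flip $x\to x'$ of one child gets the weight $y_{x'}/y_x$. All other flips of children get the weight 1.

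These weights are admissible. The explorations of $S$ and $S^i$ coincide until $i$ is queried, so $i$ is a child of the same check in both. If that check lies on no 4-cycle, the flip also leaves the types of its children unchanged. The two opposite weights therefore have product 1.

With this choice, the balance of every clean check is the lowest eigenvalue of its matrix:

$$
d_x-\sum_{x'\sim x}\frac{y_{x'}}{y_x}\ge\kappa. \tag{11}
$$

#### 3. Summing over the checks

Every regular processed check has a unique parent, which is either a root or an open child of another check. The transfers therefore cancel in the sum over clean checks, apart from the payments to roots and $O(I)$ other terms. All terms and weights are bounded by absolute constants.

There are at least $|\mathcal C|$ processed checks, since each open spin lies in three of them and each check contains three spins. Summing Eq. (11) gives

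$$
L(S,G)\ge\kappa|\mathcal C|+\sum_{i\in G}\Big(\sin\phi+\sum_{a\ni i}z_a\Big)-C_0I, \tag{12}
$$

with $C_0$ an absolute constant. Note that $\mu=\sin\phi+3\beta$ and $\nu=\alpha-\beta$, and that every violated check contains a flipped spin. The sum over roots thus has expectation at least $\rho(\mu|S|+\nu H_P)$.

The operator $D_0$ is diagonal, and we apply the same bookkeeping with $\alpha=\beta=1/2$. There are no sines and no weights. Hence $h_v=1$ and $g_v=-(2-2v)(1-\cos\theta_v)$, and similarly for $\bar g_v$. Equation (9) then gives

$$d_{00}\ge\tfrac12-4(1-\cos0.43)>0.13,\qquad d_{10},d_{01}>0.14,\qquad d_{11}>2 .$$

After enlarging $C_0$ if necessary, $D_0\ge\kappa|\mathcal C|-C_0I$.

It remains to bound $I$. Let $\Gamma$ be the subgraph formed by the queried spins, their checks, and all edges at the queried spins. It has $n_\Gamma\le28|\mathcal C|$ vertices, and each of its components contains a root. Let $m_\Gamma$ be its number of edges. Counting edges from the side of the checks gives

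$$
m_\Gamma-n_\Gamma+|G|=\sum_{a\text{ processed}}(2-\#\text{children})+\sum_{a\text{ outer}}(\#\text{queried spins}-1).
$$

By (G2), it follows that $I\le m_\Gamma-n_\Gamma+|G|+2\sqrt N$.

Suppose that $|\mathcal C|\le2\delta N$. A component that is a tree with one root contributes zero to $m_\Gamma-n_\Gamma+|G|$. By (G1), the remaining components contribute at most $n_\Gamma/r$ plus the number of their roots.

Call a root *crowded* if, in the whole graph, it is within distance $2r$ of another root or of a cycle of length at most $2r$. If an uncrowded root lies in one of the remaining components, that component has more than $r$ vertices. There are then at least $r$ vertices of $\Gamma$ within distance $r$ of the root. These balls are disjoint, so there are at most $n_\Gamma/r$ such roots. Thus

$$I\le\frac{56}{r}|\mathcal C|+\#\{\text{crowded roots}\}+2\sqrt N .$$

By (G2), the expected number of crowded roots is at most $C_r(\rho^2N+\sqrt N)$, where $C_r$ depends only on $r$.

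Finally, let $Q(S)\le\delta N$. By Eq. (4) and Chebyshev's inequality, the event $|\mathcal C|>2\delta N$ has probability at most $1/(\rho\delta^2N)$. Since $I\le N$, this event contributes $O(1)$ to $\mathbb E_GI$. For large $N$ we conclude that

$$
\mathbb E_GI\le\frac{56}{r}Q(S)+(C_r+1)\rho^2N. \tag{13}
$$

Fix $r\ge\max(2,112C_0/\kappa)$, which also fixes $\delta$. Average the bounds on $D_1$ and $D_0$ over $G$, use Eq. (13), and subtract the cost (6). The result is Eq. (5). ∎

### C. Two wells that confine the low-energy states

Write $\mathcal E_1=-2bN$, so that $b>0$ and $B+X\le2bN$. Define the forbidden sets

$$
\begin{aligned}
F_\lambda&=\{\delta N/4\le Q\le\delta N\}\qquad(\lambda<1),\\
F_1&=\{\delta N/4\le Q\le\delta N\}\cup\{Q\le\delta N,\ B\le(b+0.02)N\}.
\end{aligned}
$$

We claim that, for a small enough fixed $\rho$, there is an $\varepsilon>0$ such that for all $\lambda\in[0,1]$

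$$
\langle K_\lambda\rangle\ge\mathcal E_\lambda+24\varepsilon N\quad\text{for normalized states supported on }F_\lambda. \tag{14}
$$

For $\lambda<1$, Eq. (5) gives an excess energy of at least $(\kappa\delta/8-\rho/2-C_1\rho^2)N$, which suffices.

For $\lambda=1$, we use the single-spin bound

$$\mu\sigma^z+(1+\nu)\sigma^x\le\sqrt{\mu^2+(1+\nu)^2}<2.539<\mu+\nu-0.05 .$$

Summing over the spins gives $2\mu|S|+2\nu H_P-X\ge0.05N+\nu(X-B)$. Moreover, $X-B=2(bN-B)-(K_1-\mathcal E_1)$. Equation (5) therefore becomes

$$
\Big(1+\frac{\rho\nu}2\Big)\langle K_1-\mathcal E_1\rangle\ge\Big\langle\frac\kappa2Q+0.025\rho N+\rho\nu(bN-B)\Big\rangle-C_1\rho^2N .
$$

The operator on the right is diagonal. It is at least $(\kappa\delta/8-\rho)N$ on the first part of $F_1$, and at least $0.009\rho N$ on the second. Taking $\rho$ small proves Eq. (14). We now fix $\rho$ and $\varepsilon$.

The next lemma converts this energy cost into exponential decay. It is a Combes–Thomas estimate [15], proved in Appendix B.

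**Lemma 1.** *Let $K=V-\lambda X$, with $V$ real and diagonal and $0\le\lambda\le1$. Let $P$ project on the eigenvalues of $K$ that are at most $E$. Suppose that $\langle K\rangle\ge E+2\eta N$ for normalized states supported on a set $F$, where $\eta>0$. If $\Pi$ projects on configurations at Hamming distance at least $\ell\ge1$ from the complement of $F$, then*

$$\|\Pi P\|\le\eta^{-1}e^{-\gamma(\ell-1)},\qquad\text{where }\gamma>0\text{ and }\cosh\gamma=1+\eta .$$

Let $W$ project on the *well* of the solutions,

$$\{S:\ Q(S+w)\le\delta N/2\ \text{ for some }w\in\ker A\}.$$

It preserves the symmetric sector. Let $W^*$ be the corresponding projector for $A^T$, brought back by duality. The solutions lie in the range of $W$, and the initial state lies in the range of $W^*$.

In the sector, let $P(s)$ project on the energies at most $E_0(s)+4\varepsilon N$. The prefactors in Eq. (2) and in its dual are at least $1/3$. States in the range of $P(s)$ thus have excess energy at most $12\varepsilon N$ for the relevant $K_\lambda$. By Eq. (14), Lemma 1 applies with $\eta=6\varepsilon$. By symmetry it also applies to each translate $F_\lambda+w$, and by (G3) there are at most $N^3$ translates.

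Below, $\xi$ denotes a quantity bounded by $e^{-c'N}$ for some constant $c'>0$, uniformly in $s$. Its value may change from line to line.

The commutator $[H(s),W]$ has norm at most $N$. By Eq. (4), it acts only on configurations with $|Q(S+w)-\delta N/2|\le4/\rho$ for some $w$. These are at distance at least $\rho\delta N/16-1$ from the complement of $F_\lambda+w$. Summing Lemma 1 over $w$, and doing the same for $A^T$, we obtain

$$
\begin{aligned}
\|[H(s),W]\,P(s)\|&\le\xi\qquad(s\ge2/3),\\
\|[H(s),W^*]\,P(s)\|&\le\xi\qquad(s\le2/3).
\end{aligned}\tag{15}
$$

We now show that the two wells are distinct at the self-dual point. Put $P=P(2/3)$. Let $\Pi_B$ and $\Pi_X$ project on $B\ge(b+0.01)N$ and on $X\ge(b+0.01)N$.

One flip changes $B$ by at most 6. A configuration in the well with $B<(b+0.01)N$ is therefore at a distance proportional to $N$ from the complement of some $F_1+w$. The dual instance has the same $b$, so Lemma 1 gives

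$$\|(1-\Pi_B)WP\|\le\xi,\qquad\|(1-\Pi_X)W^*P\|\le\xi .$$

Since $B+X\le2bN$, a normalized state supported on $\{B\ge bN\}$ has $\langle-X\rangle\ge-bN$. We apply Lemma 1 to this set with $K=-X$, $E=-(b+0.01)N$ and $\eta=0.005$. It yields $\|\Pi_B\Pi_X\|\le\xi$.

The three estimates together give $\|PWW^*P\|\le\xi$. For $\psi=P\psi$ with $\|\psi\|\le1$, it follows that

$$\|W\psi\|^2=\langle W\psi,W^*\psi\rangle+\langle W\psi,(1-W^*)\psi\rangle\le\xi+\|W\psi\|\,\|(1-W^*)\psi\| .$$

With a new $\xi$, this implies

$$
\|W\psi\|\le\|(1-W^*)\psi\|+\xi. \tag{16}
$$

### D. The minimum gap

Let $\psi_s$ be the ground state in the symmetric sector. It is unique, so its weights in the two wells depend continuously on $s$. At the endpoints, $\|W^*\psi_0\|=\|W\psi_1\|=1$.

By Eq. (16), the weights $\|W\psi_{2/3}\|^2$ and $\|W^*\psi_{2/3}\|^2$ cannot both exceed $2/3$. Hence $\|Y\psi_s\|^2=2/3$ at some point, either with $Y=W$ and $s\ge2/3$, or with $Y=W^*$ and $s\le2/3$.

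At that point, $\chi=(Y-\frac23)\psi_s$ lies in the sector, is orthogonal to $\psi_s$, and has $\|\chi\|^2=2/9$. It also satisfies $(H-E_0)\chi=[H,Y]\psi_s$. Equation (15) gives

$$\Delta(s)\le\frac{\|(H-E_0)\chi\|}{\|\chi\|}\le3\xi .$$

This proves Theorem 1. ∎

### E. Times to reach a solution

A small gap does not by itself bound the success probability. We also need to know that a small change of $s$ cannot heat the system much, however long or short it takes. Estimates of this kind appear in Ref. [10]. The following version is proved in Appendix B.

**Lemma 2.** *Suppose that a state is spectrally supported on $H(s)\le E_0(s)+2\varepsilon N$ and has norm at most one. Evolve it monotonically to $s'\le s+\varepsilon/6$, in any amount of time. Its component outside the range of $P(s')$ then has norm at most $e^{-\varepsilon N/12}$.*

Let $m\ge6/\varepsilon$ be a fixed multiple of 3. Choose times $0=t_0\le\dots\le t_m=T$ with $s(t_k)=k/m$. Fix a smooth, compactly supported function $0\le f\le1$ that equals 1 on $[0,\varepsilon]$ and vanishes on $[2\varepsilon,\infty)$.

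Let $\psi(t)$ be the true state. Define $\tilde\psi(t)$ by the same evolution, with the filter $f_k=f\big((H-E_0)/N\big)$ applied at each time $t_k$. The filters are contractions, and $\|(1-f_k)\psi(t_k)\|\le\sqrt{p_{\rm hot}}$. Therefore

$$
\|\psi(T)-\tilde\psi(T)\|\le m\sqrt{p_{\rm hot}}. \tag{17}
$$

By Lemma 2, $\|(1-P(s(t)))\tilde\psi(t)\|\le\xi$ at all times.

Let $t_*=t_{2m/3}$ be the chosen time at the self-dual point. Put $Y=1-W^*$ before $t_*$ and $Y=W$ after it. Between filters, Eq. (15) gives

$$\frac d{dt}\|Y\tilde\psi\|\le\|[H,Y]\tilde\psi\|\le\xi .$$

Each filter also increases $\|Y\tilde\psi\|$ by at most $\xi$. Indeed, Duhamel's formula gives $\|[e^{iuH},Y]P\|\le|u|\,\|[H,Y]P\|$. Writing $f$ as a Fourier integral then gives $\|[f_k,Y]P\|\le\xi$.

Initially $(1-W^*)\tilde\psi=0$, so $\|(1-W^*)\tilde\psi(t_*)\|\le(1+T)\xi$. By Eq. (16), a bound of the same form holds for $\|W\tilde\psi(t_*)\|$, and hence for $\|W\tilde\psi(T)\|$.

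All solutions lie in the well, so $\sqrt{p_{\rm sol}}\le\|W\psi(T)\|$. Combining this with Eq. (17) proves Theorem 2. ∎

## IV. Conclusions

We have proved the exponentially small gap predicted in Refs. [3,4]. We have also proved the exponential annealing time observed in Ref. [5], for all monotone schedules with a small residual energy density.

For such runs, the proof identifies a different mechanism from the entropic one proposed in Ref. [5]. Equation (14) is an energy barrier of height proportional to $N$, and a run that stays cold must tunnel through it or through its dual. Degenerate instances obey the same bounds, because their additional zero-energy states belong to symmetry sectors that the evolution never enters.

Several questions remain open. Our constant $c$ is very small, and we do not determine the true rate. We do not show that the small gap occurs exactly at $s=2/3$. Nor do we exclude a fast run that first acquires an extensive excess energy and later loses it. Equation (3) shows that this is the only way for a monotone anneal to succeed with constant probability in subexponential time. For those hot runs, and for the classical quasi-greedy algorithm, the entropic picture of Ref. [5] remains a natural explanation.

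## Appendix A: Counting dense subgraphs, cycles and solutions

Generate the graph by matching the $3N$ legs of the spins uniformly to the $3N$ legs of the checks. The probability of having no multiple edge stays bounded away from zero, and conditionally on this event the graph is uniform [16]. It is therefore enough to prove (G1)–(G3) for the random matching.

*Dense subgraphs.* A set of $n\le N$ vertices has at most $3n$ legs on each side. It spans more than $(1+1/r)n$ edges with probability at most $2^{3n}(n/N)^{(1+1/r)n}$. There are at most $(2eN/n)^n$ such sets, so (G1) fails with probability at most

$$\sum_{1\le n\le56\delta N}\left[16e\,(n/N)^{1/r}\right]^n .$$

Choose $\delta$ so that $16e(56\delta)^{1/r}\le1/2$. Each term is then at most $2^{-n}$ and tends to zero, so the sum tends to zero.

*Cycles.* The expected number of cycles of length $2k$ is at most $[6N/(3N-2k)]^{2k}$, which is bounded for fixed $k$. Markov's inequality gives (G2).

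*Solutions.* The expected number of solutions of weight $\omega N$ is

$$\binom N{\omega N}\binom{3N}{3\omega N}^{-1}\,[x^{3\omega N}]\,(1+3x^2)^N ,$$

where $[x^j]$ extracts a coefficient. This equals 1 for $\omega=0$ and 0 for $\omega=1$. Otherwise, bound the coefficient by $(1+3x^2)^Nx^{-3\omega N}$ at $x=[\omega/(1-\omega)]^{2/3}$. The entropy bounds on binomial coefficients show that the expectation is at most

$$(3N+1)\left[\frac{1+3x^2}{(1+x^{3/2})^2}\right]^N\le3N+1,$$

because $2x^{3/2}+x^3\ge3x^2$. Thus $\mathbb E|\ker A|\le(N+1)(3N+1)$, and Markov's inequality gives (G3). The two kernels have equal size because $A$ is square.

## Appendix B: Two exponential tail estimates

*Proof of Lemma 1.* If $F$ contains every configuration, then $P=0$. Otherwise let $\Pi_F$ project on $F$, and define the diagonal operator $J(S)=\gamma\operatorname{dist}(S,F^c)$. On the range of $\Pi_F$, put $\tilde K=e^J\Pi_FK\Pi_Fe^{-J}$.

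The Hermitian part of $\tilde K$ differs from $\Pi_FK\Pi_F$ by at most $N(\cosh\gamma-1)=\eta N$ in norm. Hence $\|e^{-t\tilde K}\|\le e^{-t(E+\eta N)}$ for $t\ge0$.

The operator $Z=e^J\Pi_FP$ satisfies

$$\tilde KZ-ZK=R,\qquad R=-e^J\Pi_FK(1-\Pi_F)P .$$

Only configurations adjacent to $F^c$ appear in the range of $R$, so $\|R\|\le e^\gamma N$. Since $\|Pe^{tK}\|\le e^{tE}$, we may integrate the derivative of $e^{-t\tilde K}Ze^{tK}$ from $0$ to $\infty$. This gives

$$Z=\int_0^\infty e^{-t\tilde K}Re^{tK}\,dt,\qquad\|Z\|\le e^\gamma/\eta .$$

On the range of $\Pi$ we have $J\ge\gamma\ell$, and the lemma follows. ∎

*Proof of Lemma 2.* Each of the $2N$ operators $\sigma_i^x$ and $B_a$ anticommutes with exactly three others and commutes with the rest. A product of $k$ of them anticommutes with at most $3k$. Their coefficients in $H(s)$ have modulus at most one.

If $O$ is one of these operators, its $n$-fold commutator with $H$ therefore has norm at most $6^nn!$. Thus $\|e^{uH}Oe^{-uH}\|\le2$ for $0\le u\le1/12$.

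Put $\Omega(s)=e^{[H(s)-E_0(s)]/12}$. We have $\partial_sH=N/2-B/2+X$ and $|\partial_sE_0|\le2N$. Consequently

$$\|(\partial_s\Omega)\,\Omega^{-1}\|\le\int_0^{1/12}\left\|e^{uH}(\partial_sH-\partial_sE_0)e^{-uH}\right\|du\le\frac N2 .$$

Because $\Omega$ commutes with $H$, any solution of the Schrödinger equation obeys $\frac d{dt}\|\Omega\psi\|\le\frac N2\,\dot s\,\|\Omega\psi\|$. Initially $\|\Omega\psi\|\le e^{2\varepsilon N/12}$, so at $s'$ it is at most $e^{3\varepsilon N/12}$. On the range of $1-P(s')$ we have $\Omega\ge e^{4\varepsilon N/12}$, which proves the claim. ∎
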